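\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{applem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\lra}{\longrightarrow}
\newcommand{\smin}{\smallsetminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\homeo}{\mathrm{homeo}}
\newcommand{\haut}{\mathrm{haut}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\disk}{\mathsf{Disk}}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\sR}{\mathcal R}
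\newcommand{\sW}{\mathcal W}
\newcommand{\sP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Configuration categories and the completed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R19, 55P65; Secondary 55P60}

\begin{abstract}
Let $M$ be any compact topological manifold. The configuration category of $M\smin\partial M$ determines the fiberwise Bousfield--Kan completion of $\partial M\to M$. Its derived automorphisms act on that completion, extending the action of the homeomorphism group. In dimensions $\ge3$, Weiss's model for the boundary is this completion, and it is the boundary itself exactly when the homotopy fibers of $\partial M\to M$ have nilpotent components. Without completion, the action extends for all $M$ of dimension $d$ if and only if $d\le2$. There are relative and truncated versions.
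\end{abstract}

\maketitle

\section{Introduction}

The configuration category $\con(W)$ of a manifold $W$ records the ordered configuration spaces of $W$ and the ways in which particles can collide \cite{Andrade,BW}. It is a Segal space over the nerve $N\fin$ of the category of finite sets. Its derived automorphisms over $N\fin$ form a grouplike monoid, which receives a map
\[ \homeo(W)\lra \haut_{N\fin}(\con(W)). \]
Suppose that $W$ is the interior of a compact manifold $M$. Then $\homeo(W)$ acts on the homotopy link $\partial^hW$ of the point at infinity, and the evaluation map $\partial^hW\to W$ is a model for $\partial M\to M$. Let us say that $M$ has the \emph{extension property} if the resulting map $B\homeo(W)\to B\haut(\partial^hW\to W)$ factors up to homotopy through $B\haut_{N\fin}(\con(W))$.

Weiss \cite{W} proved the extension property for smooth disk bundles of fiber dimension $\ge3$ over closed manifolds. He showed that the functor $\Psi$ taking a configuration $S$ to $W\smin S$ can be read off from $\con(W)$. By his work with Tillmann \cite{TW}, the canonical map
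\[ \omega\colon\partial^hW\lra\holim\Psi \]
is a weak equivalence for such $M$. Tillmann \cite{Till} extended both results to smooth thickenings of simplicial complexes of codimension $\ge3$. Krannich and Kupers \cite{KK} have an analogue of $\omega$ in topological embedding calculus. To our knowledge, all convergence results for $\omega$ so far concern manifolds for which $\partial M\to M$ is $2$-connected.

Here we drop the conditions on $M$. Write $\widehat\partial W\to W$ for the result of applying the Bousfield--Kan integral completion $\ZZ_\infty$ to the homotopy fibers of $\partial^hW\to W$. Call a map \emph{fiberwise nilpotent} if every path component of each of its homotopy fibers is a nilpotent space. The fibers may be disconnected, and nothing is required of the action of the fundamental group of the target.

\smallskip
Theorem~\ref{thm-abs}. \emph{For every compact topological manifold $M$, the action of $\homeo(W)$ on $\widehat\partial W\to W$ extends to an action of $\haut_{N\fin}(\con(W))$. In particular, $M$ has the extension property if $\partial M\to M$ is fiberwise nilpotent.}

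\smallskip
The last sentence applies whenever each boundary component is $\pi_1$-injective, for example simply connected, and to disk bundles of any fiber dimension. The next two statements show that the completion is forced on us.

\smallskip
Theorem~\ref{thm-iff}. \emph{If $\dim M\ge3$, then $\holim\Psi\simeq\widehat\partial W$. The map $\omega$ is a weak equivalence if and only if $\partial M\to M$ is fiberwise nilpotent.}

\smallskip
Theorem~\ref{thm-fail}. \emph{All compact manifolds of dimension $\le2$ have the extension property. In every dimension $\ge3$ some compact smooth manifold does not. An orientable $3$-dimensional handlebody has it if and only if its genus is at most $1$.}

\smallskip
We do not claim that fiberwise nilpotence is necessary for the extension property of an individual manifold.

Weiss also treats the case where a part $\partial_0M$ of the boundary is held fixed, and configurations of bounded cardinality. Theorem~\ref{thm-rel} does both for arbitrary compact topological triads.

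\medskip
The method starts from two remarks of Tillmann and Weiss \cite[1.3.2, 1.3.3]{TW}. They observed that an excisive functor in the sense of Goodwillie, applied to complements, gives a polynomial functor in the sense of manifold calculus. They also observed that for a classical knot their comparison map factors through $\ZZ_\infty$. (See \cite{Links} for another use of Goodwillie approximations of complements.) We show that the formula of \cite{TW} holds on every manifold once an excisive functor has been applied fiberwise. No handles or connectivity estimates are needed for this. Then we pass to the limit of the Taylor tower of the identity functor. For connected spaces that limit is $\ZZ_\infty$, by Arone and Kankaanrinta \cite{AK}. We need the statement for all unbased spaces, and prove it in the appendix.

\section{Configuration categories and completions}

We write $\sS$ for the $\infty$-category of spaces, and use the same symbol for a Segal space and the $\infty$-category it presents. Right fibrations of Segal spaces correspond to contravariant functors to $\sS$, and derived section spaces to homotopy limits \cite{Boa}. A functor is \emph{cofinal} if its under categories are weakly contractible. Restriction along it then preserves homotopy limits of contravariant functors. Manifolds are topological, second countable and of dimension $d\ge1$.

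\subsection{The particle model}
Let $W$ be a manifold, possibly noncompact and with boundary, and put $W^\circ=W\smin\partial W$. Let $\fin_*$ be the category of the based sets $[k]=\{0,1,\dots,k\}$. An object of $\con(W)$ is an injection $S\colon\{1,\dots,k\}\to W^\circ$. A morphism $S\to T$ consists of $v\colon[k]\to[\ell]$ in $\fin_*$ and a Moore path $\gamma=(\gamma_1,\dots,\gamma_k)$ in $W^k$ starting at $S$. Here $\gamma_i$ ends at $T(v(i))$ if $v(i)\ne0$, and in $\partial W$ if $v(i)=0$. Particles which have met stay together, and a particle which has reached $\partial W$ rests there, also in composite morphisms. (One may instead let such particles slide in $\partial W$. The proof of lemma~\ref{lem-con} applies to both conventions and shows that the morphism spaces are weakly equivalent.)

By isotopy extension the target map is a fibration, so the nerve $\con(W)$ is a Segal space over $N\fin_*$. Morphisms over isomorphisms are paths in configuration spaces. Hence $\con(W)$ is fiberwise complete and the reference functor is conservative. The empty configuration is an initial object. If $\partial W=\emptyset$, we can replace $\fin_*$ by its subcategory $\fin$.

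For $1\le j\le\infty$ let $\con(W;j)$ be the full subcategory of configurations with at most $j$ points. Let $V\subset W$ be open with $\partial W\subset V$. A \emph{$j$-cover} of $V$ is a family of open subsets of $V$, each containing $\partial W$, which is closed under pairwise intersection, and such that every finite subset of $V$ with at most $j$ points lies in a member. Call $V$ \emph{standard} if it is the disjoint union of an open collar on $\partial W$ and finitely many copies of $\RR^d$.

The following properties are due to Boavida de Brito and Weiss \cite[\S\S3, 6]{BW}, who rely on \cite{Miller}. We include a proof which allows noncompact topological boundaries.

\begin{lem}\label{lem-con} Let $V\subset W$ be open with $\partial W\subset V$.
\begin{enumerate}
\item[(i)] The inclusion $\con(V)\to\con(W)$ is a right fibration.
\item[(ii)] If $V$ is standard, the origins of the copies of $\RR^d$ form a terminal object of $\con(V)$.
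\item[(iii)] For a $j$-cover $\sU$ of $V$, the map $\hocolim_{O\in\sU}\con(O;j)\to\con(V;j)$ is a degreewise weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a configuration $T$ in $V$ and a morphism $v$ of $\fin_*$. Let $\Pi_V\subset\Pi_W$ be the spaces of morphisms over $v$ with target $T$. We may normalize durations to $1$.

(i) We must show that $\Pi_V\to\Pi_W$ is a weak equivalence. Let $\mathcal G$ be the group of homeomorphisms of $W$ fixing $\partial W$ pointwise. Let $J$ be the contractible space of paths $\phi\colon[0,1]\to\mathcal G$ with $\phi_1=\id$. Let $\Pi'\subset\Pi_W\times J$ be the open set where $\phi_t(\gamma_i(t))\in V$ for all $i,t$. The rule $(\gamma,\phi)\mapsto(\phi\gamma,\phi)$ identifies $\Pi'$ with $\Pi_V\times J$. So it suffices to show that the projection $\Pi'\to\Pi_W$ is a weak equivalence. It is a microfibration, and a microfibration with weakly contractible fibers is a weak equivalence \cite[Lemma 2.2]{WHHA}.

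Fix $\gamma$, and let $J(a)$ be the space of paths $\phi$ defined on $[a,1]$ and satisfying the same conditions. The fiber is $J(0)$, and $J(1)$ is a point. Call an interval \emph{quiet} if the set of pairs of coinciding particles and the set of particles in $\partial W$ are constant on it. If $[a,b]$ is quiet, there is a path $(\chi_t)_{t\in[a,b]}$ in $\mathcal G$ with $\chi_b=\id$ and $\gamma_i(t)=\chi_t(\gamma_i(b))$ for the interior particles. Substituting $\phi_t\chi_t$ for $\phi_t$ makes the condition independent of $t\in[a,b]$. Hence $J(a)\to J(b)$ is a homotopy equivalence. If only $[a,b)$ is quiet, it follows that $J(a)\simeq\hocolim_{a\le a'<b}J(a')$. This maps to $J(b)$ by a weak equivalence: paths in $\mathcal G$ can be extended to the left, and a compact family satisfying the condition on $[b,1]$ satisfies it on some $[a',1]$ with $a'<b$. Finally, $[0,1)$ is a finite union of quiet intervals $[a,b)$.

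(ii) Let $T$ be the configuration of origins. Scalars in $[0,1]$ act on $V$, by multiplication in each $\RR^d$ and in the collar coordinate. The homotopies
\[ t\mapsto(1-st)\cdot\gamma(t)\qquad\text{and then}\qquad t\mapsto(1-t)\cdot\gamma((1-s)t),\qquad s\in[0,1], \]
deform $\gamma\in\Pi_V$ to the radial path from $\gamma(0)$, keeping $\gamma(0)$ fixed. So the source map is a homotopy equivalence from $\Pi_V$ to the space of configurations distributed over the parts of $V$ according to $v$. This says that $T$ is terminal.

(iii) In degree $0$ we have open covers of configuration spaces which are closed under intersection, and \cite[A.3.1]{HA} applies. The other degrees follow from (i), since homotopy colimits commute with homotopy pullback.
\end{proof}

\subsection{Completion and excisive functors}
A functor is \emph{$n$-excisive} if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes. It is then also $(n+1)$-excisive. Let $P_n\colon\sS\to\sS$ be the $n$-excisive approximation of the identity. By \cite{G2,G3},
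\begin{equation}\label{eqn-conn}
Y\to P_nY\text{ is $(1+(n+1)m)$-connected if $Y$ is $m$-connected, }m\ge1.
\end{equation}

For a simplicial set $Y$, let $RY\subset\ZZ[Y]$ consist of the chains with coefficient sum $1$. This is a monad, and $\ZZ_\infty Y=\Tot R^{\bullet+1}Y$. We use three facts from \cite{BK}. The functor $\ZZ_\infty$ preserves disjoint unions. The map $Y\to\ZZ_\infty Y$ is a weak equivalence if $Y$ is nilpotent. For connected $Y$, the spaces $\ZZ_sY=\Tot_sR^{\bullet+1}Y$ are nilpotent.

\begin{prop}\label{prop-taylor}
There is an equivalence $\ZZ_\infty\simeq\holim_nP_n$ of functors $\sS\to\sS$ under the identity functor.
\end{prop}

The proof is in appendix~\ref{sec-app}.

\begin{lem}\label{lem-countable}
Suppose that $Y$ has countable homotopy groups. Then $Y\to\ZZ_\infty Y$ is a weak equivalence if and only if all components of $Y$ are nilpotent.
\end{lem}

\begin{proof}
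Only necessity needs proof, and we may assume that $Y$ is connected. The spaces $\ZZ_sY$ have countable homotopy groups, being finite homotopy limits of such spaces. For $n\ge1$ there is an exact sequence
\[ 0\to{\lim}^1_s\,\pi_{n+1}\ZZ_sY\to\pi_nY\to{\lim}_s\,\pi_n\ZZ_sY\to1. \]
For a tower of countable abelian groups, $\lim^1$ is zero or uncountable \cite{Gray,MM}. So it is zero here. Thus $\lim_s\pi_n\ZZ_sY\cong\pi_nY$ is a countable, completely metrizable group, and it is discrete by Baire's theorem. This means that $\pi_nY\to\pi_n\ZZ_sY$ is injective for some $s$. As $\ZZ_sY$ is nilpotent, $\pi_1Y$ is nilpotent and acts nilpotently on $\pi_nY$.
\end{proof}

A space over a space $N$ is the same as a functor $N\to\sS$. Any $G\colon\sS\to\sS$ can therefore be applied fiberwise to spaces over $N$. We denote this operation by $G^\fw$.

\section{Complements and the shift construction}

From now on $M$ is a compact manifold whose boundary is the union of codimension zero submanifolds $\partial_0M$ and $\partial_1M$, meeting along their common boundary. Choose closed collars $\partial_iM\times[0,1]$ which meet in a product $\partial\partial_0M\times[0,1]^2$. Put
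\[ W=M\smin\partial_1M,\qquad X=\con(W),\qquad C_t=\partial W\times[0,t),\qquad U=C_1. \]
As in \cite{W}, the relevant homeomorphisms of $W$ are those which restrict to the identity on $U$. They form a topological group $H$. In the \emph{absolute case} $\partial_0M$ is empty and $H=\homeo(W)$.

Let $\sW$ be the family of sets $C_t\sqcup O$, where $0<t\le1$ and $O\subset W$ is open and disjoint from $C_t$. It is an $\infty$-cover of $W$.

\subsection{Adding a particle}
We recall the shift construction of \cite[\S3]{W}. Let $\sigma\colon\fin_*\to\fin_*$ adjoin a new last element, so $\sigma[k]=[k+1]$, and let $u\colon\id\to\sigma$ be the inclusion. Let $E=\sigma^*X$ be the pullback, with its canonical map $\kappa\colon E\to X$. A simplex of $E$ has a last particle which meets neither the others nor the boundary. Forgetting that particle defines $\psi\colon E\to X$. Paths of duration zero define a natural transformation $\eta\colon\psi\to\kappa$ over $u$.

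\begin{lem}\label{lem-shift}
The components of $\eta$ are cartesian over $\fin_*$. The map $\psi$ is a right fibration with fiber $W^\circ\smin S$ over $S$.
\end{lem}

\begin{proof}
Let $T^+$ be an object of $E$ over $T$. Composition with $\eta$ is a homeomorphism from the space of morphisms to $T$ over $v$ to the space of morphisms to $T^+$ over $uv$, and it preserves sources. This proves the first claim. By lemma~\ref{lem-con}(i),(ii), the space of morphisms to $T^+$ over $\sigma v$ is equivalent to the product of $\RR^d$ with the space of morphisms to $T$ over $v$. So $\psi$ is a right fibration. In degree $0$ it is the Fadell--Neuwirth bundle.
\end{proof}

Weiss's $E^\sigma(X)$ is the category of all arrows of $X$ which lie over components of $u$. By the lemma and conservativity, all these arrows are cartesian, and the target functor $E^\sigma(X)\to E$ is an equivalence. The transformation $\eta$ is an $H$-equivariant section of it. So $\psi$ is identified with the source functor $E^\sigma(X)\to X$, which is constructed functorially from $X\to N\fin_*$.

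Let $\Psi\colon X^\op\to\sS$ be the functor classifying $\psi$. Since $\emptyset$ is initial, $\Psi$ takes values in spaces over $\Psi(\emptyset)\simeq W^\circ$. For $G\colon\sS\to\sS$ and $1\le j\le\infty$ put
\[ \partial_G^jX=\holim_{\con(W;j)}G^\fw\Psi. \]
The map $\partial_G^jX\to\Psi(\emptyset)$ is constructed from $\con(W;j+1)\to N\fin_*$, functorially in weak equivalences. Hence $\haut_{N\fin_*}(\con(W;j+1))$ acts on it.

\subsection{Occupants seen through an excisive functor}
Let $K\subset W$ be compact, with interior $\mathring K$ as a subset of $W$. Adding a stationary particle outside $K$ gives a map $\con(\mathring K)\times(W^\circ\smin K)\to E$ over $X$. This amounts to a map from $W^\circ\smin K$ to $\holim_{\con(\mathring K)}\Psi$, natural in $K$. For open $V\supset\partial W$, the simplicial space $\con(V;j)$ is the filtered union of the open subspaces $\con(\mathring K;j)$ with $K\subset V$. We obtain a map, natural in $V$,
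\[ c_V\colon\holim_{K\subset V}G^\fw(W^\circ\smin K)\lra\holim_{\con(V;j)}G^\fw\Psi. \]

\begin{prop}\label{prop-exc}
If $G$ is $j$-excisive, $1\le j<\infty$, then $c_W$ is a weak equivalence.
\end{prop}

\begin{proof}
Write $f(K)=G^\fw(W^\circ\smin K)$ and $F(V)=\holim_{K\subset V}f(K)$.

\emph{Cubes.} Suppose that compact sets $K_0,\dots,K_j$ satisfy $K_a\cup K_b=K$ whenever $a\ne b$. For $I\subset\{0,\dots,j\}$ put $K_I=\bigcap_{a\in I}K_a$, with $K_\emptyset=K$. Every $2$-face of the cube $I\mapsto W^\circ\smin K_I$ consists of two open sets, their intersection and their union. So this cube is strongly cocartesian, and so are its cubes of homotopy fibers over $W^\circ$. Therefore
\begin{equation}\label{eqn-cube}
f(K)\simeq\holim_{I\ne\emptyset}f(K_I).
\end{equation}

\emph{Descent for $F$.} Let $\sU$ be a $j$-cover of $V$. Let $\sR$ be the poset of compact sets contained in some member of $\sU$, and put $f'(K)=\holim_{L\in\sR}f(K\cap L)$. Then $f'$ also satisfies~\eqref{eqn-cube}. We claim that $f(K)\to f'(K)$ is a weak equivalence for all compact $K\subset V$.

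For $K\in\sR$ this holds because $L\mapsto K\cap L$ is a right adjoint, hence cofinal, functor from $\sR$ to the compact subsets of $K$. For general $K$, apply the Lebesgue lemma to the cover of $K^j$ by the sets $O^j$, where $O\in\sU$. It shows that $K$ is a union of compact sets $A_0,\dots,A_n$ such that any union of at most $j$ of them belongs to $\sR$. We induct on $n$. If $n<j$, then $K\in\sR$. Otherwise put $K_a=\bigcup_{b\ne a}A_b$ for $0\le a\le j$. For $a\in I$, the set $K_I$ is the union of the $n$ sets $K_I\cap A_b$ with $b\ne a$. So the inductive assumption applies to $K_I$, and~\eqref{eqn-cube} proves the claim.

Interchanging homotopy limits now gives $F(V)\simeq\holim_{L\in\sR}f(L)$. For $L\in\sR$, the members of $\sU$ containing $L$ form a cofiltered, hence weakly contractible, poset. Therefore
\[ F(V)\simeq\holim_{O\in\sU}\,\holim_{L\subset O}f(L)=\holim_{O\in\sU}F(O). \]
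The target of $c_V$ has the same property, by lemma~\ref{lem-con}(iii). Call $V$ \emph{good} if $c_V$ is a weak equivalence. We have shown that $V$ is good if it has a $j$-cover by good sets.

\emph{Standard sets.} Let $V=C_t\sqcup O$, where $O$ is a disjoint union of at most $j$ copies of $\RR^d$ with origins $T$. By lemma~\ref{lem-con}(ii), the target of $c_V$ is $G^\fw(W^\circ\smin T)$. In the source it suffices to use those $K$ which consist of round closed balls about the points of $T$ and a set $L\times[0,s]$, where $L\subset\partial W$ is compact and $s<t$. For such $K$ the inclusion $V^\circ\smin K\to V^\circ\smin T$ is a homotopy equivalence. Then so is its homotopy cobase change $W^\circ\smin K\to W^\circ\smin T$. Thus $V$ is good.

\emph{Conclusion.} We deduce in three steps that every $C_t\sqcup O$ is good. Each time we use a $j$-cover by sets $C_t\sqcup O'$.
\begin{itemize}
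\item If $O$ is a finite disjoint union of copies of $\RR^d$, let $O'$ run through the unions of at most $j$ components.
\item If $O$ is homeomorphic to an open subset of $\RR^d$, let $O'$ run through the finite disjoint unions of open coordinate boxes in it.
\item For general $O$, let $O'$ run through the open subsets which embed in $\RR^d$.
\end{itemize}
So all members of $\sW$ are good, and therefore $W$ is good.
\end{proof}

\section{The boundary and homotopy automorphisms}

\subsection{What the homotopy limit is}
Let $Z$ be the space of paths $w\colon[0,1]\to W\cup\infty$ with $w^{-1}(\infty)=\{0\}$, and let $q\colon Z\to W$ be evaluation at $1$. The group $H$ acts on $q$, and the collar on $\partial_1M$ shows that $q$ is a model for $\partial_1M\to M$. In the absolute case $Z=\partial^hW$.

For $s\in[0,1]$ define $\iota_s\colon W\to W$ by $(z,t)\mapsto(z,t+s(1-t)/2)$ on $U$, and by the identity elsewhere. These maps commute with $H$, and $\iota_1$ is a homotopy equivalence $W\to W^\circ$.

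We adapt a device from \cite[\S4.2]{W}. The \emph{support} of $y\in X_r$ is the compact union of all configurations and trajectories in $y$. Let $X^*_r\subset X_r\times Z$ consist of the pairs $(y,w)$ such that $\iota_s(w(t))$ avoids the support of $y$ for all $s\in[0,1]$ and $t\in(0,1]$. Replacing $w(t)$ by $w(\delta t)$, where $0<\delta\le1$, preserves $X_r^*$. For small $\delta$ it moves a given compact subset of $X_r\times Z$ into $X^*_r$. So we have $H$-equivariant simplicial maps over $X$,
\begin{equation}\label{eqn-span}
X\times Z\xleftarrow{\ \simeq\ }X^*\lra E,
\end{equation}
where the second adds a stationary particle at $\iota_1(w(1))$. They determine an $H$-equivariant map $\omega\colon Z\to\holim\Psi$ covering $\iota_1\colon W\to\Psi(\emptyset)$. That in turn induces equivariant maps $G^\fw Z\to\partial^j_GX$.

\begin{prop}\label{prop-main}
The map $G^\fw Z\to\partial^j_GX$ is a weak equivalence if $G$ is $n$-excisive and $n\le j\le\infty$, and also if $G=\ZZ_\infty$ and $j=\infty$.
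\end{prop}

\begin{proof}
Suppose first that $j$ is finite. The compact sets $K_m=M\smin(\partial_1M\times[0,1/m))$ exhaust $W$. Let $Z_m\subset Z$ consist of the paths which avoid $K_m$. The collar shows that the inclusion $Z_m\to Z$ and the map $\iota_1q\colon Z_m\to W^\circ\smin K_m$ are weak equivalences. Since $\iota_s$ preserves $W\smin K_m$, we have $\con(\mathring K_m)\times Z_m\subset X^*$. This gives a commutative square
\[
\xymatrix{
\holim_mG^\fw Z_m\ar[r]^-\simeq\ar[d]_-\simeq&\holim_mG^\fw(W^\circ\smin K_m)\ar[d]^-{c_W}\\
G^\fw Z\ar[r]&\partial_G^jX
}
\]
and proposition~\ref{prop-exc} applies. The case $j=\infty$ follows because $\partial^\infty_GX=\holim_j\partial^j_GX$. For $\ZZ_\infty$, take $G=P_n$, pass to the homotopy limit over $n$ and use proposition~\ref{prop-taylor}.
\end{proof}

\begin{thm}\label{thm-iff}
Let $d\ge3$. Then $\omega\colon Z\to\holim\Psi$ is equivalent to the fiberwise completion $Z\to\ZZ_\infty^\fw Z$. It is a weak equivalence if and only if $\partial_1M\to M$ is fiberwise nilpotent.
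\end{thm}

\begin{proof}
Up to homotopy, $W^\circ$ is obtained from $W^\circ\smin S$ by attaching $d$-cells. So the homotopy fibers of $\Psi(S)\to\Psi(\emptyset)$ are simply connected, and $\Psi\simeq\ZZ_\infty^\fw\Psi$. Proposition~\ref{prop-main} gives the first statement. Manifolds have countable homotopy groups, so lemma~\ref{lem-countable} gives the second.
\end{proof}

\begin{expl}\label{expl-nil}
The map $\partial_1M\to M$ is fiberwise nilpotent in these cases.
\begin{enumerate}
\item[(i)] Each component of $\partial_1M$ is $\pi_1$-injective in $M$. The components of the homotopy fibers are then homotopy fibers of maps between universal covers. A homotopy fiber of a map between simply connected spaces is nilpotent \cite[II.2.2]{HMR}.
\item[(ii)] $M$ is a $D^c$-bundle and $\partial_1M$ is its sphere bundle, for any $c\ge0$. The homotopy fibers are $S^{c-1}$.
\item[(iii)] $d\le2$. The components of $M$ which meet $\partial_1M$ are aspherical. So each component of a homotopy fiber is equivalent to a covering space of a component of $\partial_1M$, hence to a point or a circle.
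\end{enumerate}
\end{expl}

\subsection{The absolute case}
For the rest of this section $\partial_0M=\emptyset$.

\begin{thm}\label{thm-abs}
For every compact manifold $M$ with interior $W$ there is a dotted arrow making the following triangle commute up to homotopy:
\[
\xymatrix{
B\homeo(W)\ar[r]\ar[d]&B\haut(\widehat\partial W\to W)\\
B\haut_{N\fin}(\con(W))\ar@{..>}[ur]
}
\]
If $\partial M\to M$ is fiberwise nilpotent, then $M$ has the extension property.
\end{thm}

\begin{proof}
The monoid $\haut_{N\fin}(X)$ acts on $\partial^\infty_{\ZZ_\infty}X\to\Psi(\emptyset)$. By proposition~\ref{prop-main}, this map is $H$-equivariantly equivalent to $\widehat\partial W\to W$. In the fiberwise nilpotent case, the equivariant map $\partial^hW\to\widehat\partial W$ is a weak equivalence.
\end{proof}

\subsection{Failure without completion}

\begin{thm}\label{thm-fail}
All compact manifolds of dimension $\le2$ have the extension property. In every dimension $\ge3$ some compact smooth manifold does not. An orientable $3$-dimensional handlebody has it if and only if its genus is at most $1$.
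\end{thm}

The positive statements follow from theorem~\ref{thm-abs} and example~\ref{expl-nil}. For the negative ones, note that the extension property provides a homomorphism
\begin{equation}\label{eqn-rho}
\rho\colon\pi_0\haut_{N\fin}(\con(W))\lra\pi_0\haut(\partial M)
\end{equation}
which takes the class of any homeomorphism $h$ of $M$ to that of $h|_{\partial M}$.

In dimensions $\ge4$ we use contractible manifolds. They are a known source of non-convergence in embedding calculus \cite[Example 4.3]{GRW}.

\begin{proof}[Proof for $d\ge4$]
There is a compact contractible smooth $d$-manifold $N$ such that $\pi=\pi_1\partial N$ is nontrivial \cite{Mazur,Kervaire}. Form $M=N\natural N$ by attaching two copies of $N$ to $D^d$, along boundary disks which are exchanged by a half turn of $D^d$. The half turn extends to $M$. Change it near the center of $D^d$ to a diffeomorphism $h$ which is the identity on a small open ball $V$.

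For finite $S\subset V$, the inclusion $V\smin S\to W\smin S$ is a homology equivalence by excision, and both spaces are simply connected. By the Fadell--Neuwirth fibrations and lemma~\ref{lem-con}(i), the inclusion $\con(V)\to\con(W)$ is a degreewise weak equivalence. So $h$ is trivial in $\pi_0\haut_{N\fin}(\con(W))$. But $h$ exchanges the factors of $\pi_1\partial M=\pi*\pi$. This automorphism is not inner, since it does not preserve the normal closure of a factor. So $\rho$ cannot exist.
\end{proof}

Now let $M$ be a handlebody of genus $g\ge2$, made from $D^3$ and $g$ handles $D^2\times[0,1]$. Choose two circles in $\partial D^3$ which avoid the feet of the handles and cross in two points, so that each of the four complementary regions contains a foot. They bound no bigon in $\partial M$, so their geometric intersection number is $2$. The Dehn twists about them therefore generate a free group of rank two in $\Lambda=\pi_0\haut(\partial M)$, the extended mapping class group \cite[Theorems 3.14, 8.1]{FM}. They extend to twists of $M$ along disks in $D^3$. We get an action of the free group $\Phi$ of rank two on $M$, by diffeomorphisms which fix the handles pointwise, such that $\Phi\to\Lambda$ is injective.

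\begin{lem}\label{lem-free}
For $1\le k<\infty$, the homomorphism $\Phi\to\pi_0\haut_{N\fin}(\con(W;k))$ is not injective.
\end{lem}

\begin{proof}
Choose $0<t_0<\dots<t_k<1$, and let $A_i$ be the union of the disks $D^2\times\{t_i\}$ in all handles. For nonempty $I\subset\{0,\dots,k\}$ put $W_I=W\smin\bigcup_{i\in I}A_i$. These sets form a $k$-cover of $W$, which is a finite poset $\sP$. Each $W_I$ is $\Phi$-invariant and diffeomorphic to a finite disjoint union of copies of $\RR^3$. Let $\disk$ be the $\infty$-category of such unions and spaces of smooth embeddings. Let $\map(\sP,\disk)$ be the space of functors. By lemma~\ref{lem-con}(iii), the action of $\Phi$ on $\con(W;k)$ is classified by $B\Phi\to\map(\sP,\disk)$, followed by the map which applies $\con(-;k)$ and then $\hocolim_\sP$. So it suffices to show that no fundamental group of $\map(\sP,\disk)$ contains a free group of rank two.

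Each component of a morphism space of $\disk$ is equivalent to a finite product of copies of $SO(3)$ and ordered configuration spaces of $\RR^3$. The latter are simply connected. The automorphism groups in $\disk$ have finitely many components. It follows that all fundamental groups of $\map(\Delta^r,\disk)$ are finite. The nerve of $\sP$ is built by attaching finitely many simplices, and each attachment gives a homotopy pullback of mapping spaces. A fundamental group of a homotopy pullback $Y_1\times_{Y_0}Y_2$ maps to $\pi_1Y_1\times\pi_1Y_2$ with abelian kernel. The class of groups without a free subgroup of rank two is closed under subgroups and extensions, so induction finishes the proof.
\end{proof}

The next lemma is an automatic continuity argument in the manner of Dudley \cite{Dudley}. See \cite{BC} for general results of this kind about mapping class groups.

\begin{lem}\label{lem-slender}
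Let $\Gamma=\lim_k\Gamma_k$ be the limit of a tower of groups and let $\rho\colon\Gamma\to\Lambda$ be any homomorphism. Then for some $k$, the image under $\rho$ of $\ker(\Gamma\to\Gamma_k)$ contains no element of infinite order.
\end{lem}

\begin{proof}
The group $\Lambda$ is countable and residually finite \cite{Grossman}. It has a subgroup $\Lambda_0$ of finite index in which $x^m=y^m$ with $m\ge1$ implies $x=y$ \cite{BP}. If the lemma fails, then after taking powers we find $g_n\in\ker(\Gamma\to\Gamma_n)$, for all $n\ge1$, with $1\ne\rho(g_n)\in\Lambda_0$. Choose a normal subgroup $\Lambda_n$ of finite index $m_n$ in $\Lambda$, with $\Lambda_n\subset\Lambda_0$ and $\rho(g_n)\notin\Lambda_n$.

For any sequence $(e_n)$ of zeros and ones, the equations
\[ x_n=g_n^{e_n}x_{n+1}^{m_n}\qquad(n\ge1) \]
have a solution in $\Gamma$. Indeed, in $\Gamma_k$ put $x_n=1$ for $n\ge k$ and solve downwards. These solutions are compatible as $k$ varies. Now $\rho(x_{n+1})^{m_n}\in\Lambda_n$. So $\rho(x_n)\in\Lambda_0$, and $\rho(x_n)\in\Lambda_n$ exactly when $e_n=0$. Thus $\rho(x_n)$ determines $e_n$, and then $\rho(x_{n+1})$ by uniqueness of roots. Consequently $\rho(x_1)$ determines the whole sequence $(e_n)$. This contradicts the countability of $\Lambda$.
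\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-fail} for $d=3$]
Maps over $N\fin$ preserve cardinalities, so
\[ \haut_{N\fin}(\con(W))\simeq\holim_k\haut_{N\fin}(\con(W;k)). \]
Model the tower by a tower of fibrations of simplicial groups, and let $\Gamma_k$ be the groups of vertices. Then $\Gamma=\lim\Gamma_k$ maps onto $\pi_0\haut_{N\fin}(\con(W))$. By path lifting, a class which becomes trivial at stage $k$ has a representative in $\ker(\Gamma\to\Gamma_k)$. By lemma~\ref{lem-free}, for every $k$ some nontrivial element of $\Phi$ has such a representative. Its image in $\Lambda$ has infinite order. So a homomorphism~\eqref{eqn-rho} would contradict lemma~\ref{lem-slender}.
\end{proof}

\section{The boundary and homotopy automorphisms, relative case}

We return to arbitrary $\partial_0M$. Let $Z_\partial\subset Z$ consist of the paths in $\partial W\cup\infty$. The evaluation $q_\partial\colon Z_\partial\to\partial W$ is a model for $\partial\partial_0M\to\partial_0M$, and $H$ acts trivially on it. We want the extended action to fix it too. The idea of using twisted arrows and a locality statement for this is Weiss's \cite[\S5]{W}. We prove locality by descent.

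\subsection{Adding a particle which is absorbed}
An $r$-simplex of the twisted arrow construction $\tw(X)$ is a string
\[ S_0\to\dots\to S_r\to T_r\to\dots\to T_0 \]
in $X$. The projection $\tw(X)\to X\times X^\op$ is the right fibration of morphism spaces. For any $\infty$-category $\mathcal A$, the source functor $s\colon\tw(\mathcal A)\to\mathcal A$ is cofinal: it is a cartesian fibration whose fibers have terminal objects.

Let $\tau$ be the endofunctor of $\tw(\fin_*)$ which extends $[k]\to[\ell]$ to $[k+1]\to[\ell]$ by $k+1\mapsto0$. Put $E'=\tau^*\tw(X)$. In a simplex of $E'$ the configurations $S_i$ have an extra particle, which is absorbed by the boundary during the middle arrow. Forgetting that particle gives $\theta\colon E'\to\tw(X)$. The functor $s$ is covered by a map $E'\to E$.

The arrows $(\eta,\id)$ of $\tw(X)$ which insert the extra particle are cartesian over $\tw(\fin_*)$. This follows from lemma~\ref{lem-shift}, since the twisted arrow projections of $X$ and $\fin_*$ are right fibrations. As for $\psi$, it follows that $\theta$ and the map $E'\to E$ are constructed functorially from $X\to N\fin_*$. Moreover $E'\to E\times X^\op$ and $E\times X^\op\to X\times X^\op$ are right fibrations. By cancellation, so is $\theta$.

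Let $\Theta=\Theta_W$ be the functor classifying $\theta$. It comes with a map $\Theta\to s^*\Psi$. Its value at $S\to T$ is a homotopy fiber of a map between spaces of morphisms with target $T$. By lemma~\ref{lem-con}(i), for open $V\supset\partial W$ the natural map from $\Theta_V$ to the restriction of $\Theta_W$ is therefore an equivalence.

\subsection{Locality}
Fix $1\le j\le\infty$ and put $L(V)=\holim_{\tw(\con(V;j))}\Theta$.

\begin{lem}\label{lem-local}
The restriction $L(W)\to L(U)$ is a weak equivalence.
\end{lem}

\begin{proof}
If $\partial W$ is empty, both spaces are empty. So assume that it is not. The construction $\tw$ preserves degreewise homotopy colimits, so $L(W)\simeq\holim_{V\in\sW}L(V)$ by lemma~\ref{lem-con}(iii). The poset $\sW$ is cofiltered and contains $U$. Hence it suffices to show that $L$ takes all inclusions in $\sW$ to weak equivalences. For $C_t\subset C_{t'}$ this is clear, since $\con(C_t)\simeq\con(C_{t'})$. It remains to treat $C_t\subset V=C_t\sqcup O$.

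As an $\infty$-category, $\con(V;j)$ is the full subcategory of $\con(C_t)\times\con(O)$ where the total cardinality is at most $j$. Let $p$ be the projection to $\con(C_t;j)$. The inclusion $i$ of $\con(C_t;j)$ satisfies $pi=\id$. It is left adjoint to $p$, because $\emptyset$ is initial in $\con(O)$. A particle in $V$ which is to be absorbed lies in $C_t$, so $\Theta_V\simeq\tw(p)^*\Theta_{C_t}$. It is therefore enough to show that $\tw(p)$ is cofinal.

For $f\colon S\to T$ in $\con(C_t;j)$, the under category $f\downarrow\tw(p)$ is $\tw(\mathcal A)$. Here $\mathcal A$ is the $\infty$-category of objects $S'$ of $\con(V;j)$ equipped with a factorization $S\to pS'\to T$ of $f$. By adjunction, $iS$ is initial in $\mathcal A$. So $\mathcal A$ is weakly contractible, and then so is $\tw(\mathcal A)$.
\end{proof}

\subsection{The relative theorem, with and without cardinality restriction}
For a functor $G$ under the identity of $\sS$, let $Q_G$ be the square
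\[
\xymatrix@R=14pt{Z_\partial\ar[r]^-{q_\partial}\ar[d]&\partial W\ar[d]\\ G^\fw Z\ar[r]&W.}
\]
The group $H$ acts on it, fixing the top row.

\begin{thm}\label{thm-rel}
Let $(M;\partial_0M,\partial_1M)$ be any compact manifold triad. Suppose that $G=\ZZ_\infty$ and $j=\infty$, or that $G=P_j$ and $1\le j<\infty$. Then the action map $BH\to B\haut(Q_G\,;\textup{top row})$ factors up to homotopy through
\[ BH\lra B\haut_{N\fin_*}\big(\con(W;j+1)\,;\,\con(U;j+1)\big). \]
If $\partial_1M\to M$ is fiberwise nilpotent, the same holds for $G=\id$ and $j=\infty$.
\end{thm}

\begin{proof}
Let $A$ be the displayed monoid of automorphisms, which are relative to $\con(U;j+1)$. We view a square as a morphism from its top row to its bottom row. Consider the evaluation maps
\[
\begin{array}{rcl}
\ell_V&=&\big(\holim_{\tw(\con(V;j))}\Theta_V\lra\Theta_V(\id_\emptyset)\big)\qquad(V=U,W),\\[3pt]
\ell_{U,W}&=&\big(\holim_{\tw(\con(U;j))}\Theta_W\lra\Theta_W(\id_\emptyset)\big),\\[3pt]
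b_G&=&\big(\partial^j_GX\lra\Psi(\emptyset)\big).
\end{array}
\]
They involve at most $j+1$ particles. There is an $A$-equivariant diagram
\begin{equation}\label{eqn-zigzag}
\ell_U\lra\ell_{U,W}\xleftarrow{\ \simeq\ }\ell_W\lra b_\id\lra b_G
\end{equation}
in which $A$ acts trivially on $\ell_U$. The backward arrow is a weak equivalence by lemma~\ref{lem-local}. The next arrow comes from $\Theta\to s^*\Psi$ and the cofinality of $s$.

We now construct a map $q_\partial\to\ell_W$. Let $D_r$ be the space of triples $(y,w,g)$ of the following kind. First, $y\in\tw(X)_r=X_{2r+1}$ and $w\in Z_\partial$, with $(y,w)\in X^*_{2r+1}$. Second, $g$ is a continuous nonincreasing function on the total time interval of $y$. It equals $1$ up to the start of the middle arrow, and $0$ from the end of that arrow on. Restriction of $g$ makes $D$ a simplicial space.

The choices of $g$ form a convex set. This is nonempty exactly when the middle arrow has positive duration, and then linear interpolation gives a continuous choice. Requiring positive duration does not change the homotopy type, since we can append constant paths. So we have $H$-equivariant maps over $\tw(X)$,
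\begin{equation}\label{eqn-span2}
\tw(X)\times Z_\partial\xleftarrow{\ \simeq\ }D\lra E',
\end{equation}
where the second adds the particle with trajectory $t\mapsto\iota_{g(t)}(w(1))$. They give a map $Z_\partial\to\holim\Theta$. We can evaluate it at $\id_\emptyset$ by using duration $1$ and linear $g$. The result is $\lambda q_\partial$, where $\lambda\colon\partial W\to\Theta(\id_\emptyset)$ takes $z$ to the path $(\iota_{1-t}(z))_{t\in[0,1]}$. This defines $q_\partial\to\ell_W$. The same formulas, for simplices supported in $U$, define $q_\partial\to\ell_U$.

Passing to the first halves of strings maps~\eqref{eqn-span2} to~\eqref{eqn-span}, strictly and equivariantly. Also $\lambda(z)$ starts at $\iota_1(z)$. We therefore have an $H$-equivariant commutative diagram
\[
\xymatrix{
\ell_U\ar[d]&q_\partial\ar[l]\ar[d]\ar[r]&q\ar[d]^-{(\omega,\iota_1)}\ar[r]&(G^\fw Z\to W)\ar[d]^-\simeq\\
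\ell_{U,W}&\ell_W\ar[l]_-\simeq\ar[r]&b_\id\ar[r]&b_G\,.
}
\]
The right-hand arrow is a weak equivalence by proposition~\ref{prop-main}. Composing $q_\partial\to\ell_U$ with~\eqref{eqn-zigzag} gives a square $q_\partial\to b_G$ on which $A$ acts, fixing the top row. The diagram identifies it, with the restricted action of $H$ and relative to the top row, with $Q_G$. In the fiberwise nilpotent case $Q_\id\simeq Q_{\ZZ_\infty}$, equivariantly.
\end{proof}

Let $\wp_a\colon\sS\to\sS$ be the Postnikov truncation which kills $\pi_i$ for $i>a$.

\begin{cor}
Suppose that $\partial_1M\to M$ is $(c-1)$-connected, where $c\ge3$, and let $1\le j<\infty$. Then the conclusion of theorem~\ref{thm-rel} holds for $G=\wp_a$ with $a=(j+1)(c-2)$.
\end{cor}

\begin{proof}
The homotopy fibers $Y$ of $q$ are $(c-2)$-connected, so $\wp_aY\simeq\wp_aP_jY$ by~\eqref{eqn-conn}. Apply $\wp_a^\fw$ to the lower left term of $Q_{P_j}$.
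\end{proof}

\begin{rem}
This is the range in the truncated theorems of \cite{W}, now under a purely homotopical hypothesis. Those theorems are stated with $j$ particles instead of $j+1$, but the extra particle cannot be spared in general. For $M=D^3$ and $j=1$, the monoid $\haut_{N\fin}(\con(W;1))$ is weakly contractible, while a reflection acts nontrivially on $\wp_2S^2$.
\end{rem}

\appendix
\section{The Taylor tower of the identity on arbitrary spaces}\label{sec-app}

We prove proposition~\ref{prop-taylor}. The connected case is in \cite{AK}, and convergence for $S^0$ at the prime $2$ is discussed in \cite[Remark 2.2.24]{Nervo}. We use neither result. Write $P=\holim_nP_n$. By~\eqref{eqn-conn}, the map $Y\to PY$ is an equivalence for simply connected $Y$.

Let $\mathcal C$ be the $\infty$-category of spaces, of based spaces, or of spaces over a fixed space. Call an object \emph{simply connected} if all homotopy fibers of its map to the terminal object are simply connected. Call a functor $\mathcal C\to\sS$ \emph{pro-excisive} if it is a homotopy limit of functors each of which is $n$-excisive for some $n$.

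\begin{applem}\label{lem-identity}
Let $\varphi\colon F\to F'$ be a map of functors $\mathcal C\to\sS$ which is an equivalence on simply connected objects. Then $\varphi^*\colon\nat(F',G)\to\nat(F,G)$ is an equivalence for every pro-excisive $G$. If $F$ and $F'$ are pro-excisive, then $\varphi$ is an equivalence.
\end{applem}

\begin{proof}
We may assume that $G$ is $n$-excisive. The universal $n$-excisive approximation of $F$ has value
\[ \hocolim_i\ \holim_{I_1,\dots,I_i}F(Y*I_1*\dots*I_i) \]
at $Y$, where the $I_a$ run through the nonempty subsets of $\{0,\dots,n\}$ and $*$ is the fiberwise join. See \cite[\S1]{G3} and \cite[\S6.1.1]{HA}. For $i\ge3$ these joins are simply connected. So $\varphi$ induces an equivalence of $n$-excisive approximations, which proves the first claim. The second follows by the Yoneda lemma.
\end{proof}

\begin{applem}\label{lem-prod}
The functor $P$ preserves finite products. For a simply connected based space $N$, the map $\Omega N\to P(\Omega N)$ is an equivalence.
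\end{applem}

\begin{proof}
Both sides of $P(Y\times Y')\to PY\times PY'$ are pro-excisive in each variable, and the map is an equivalence when both variables are simply connected. Apply lemma~\ref{lem-identity} to one variable and then to the other.

For $Y$ over $N$, let $Y_0$ be the homotopy fiber over the base point. Compare $P(Y_0)$ with the homotopy fiber of $PY\to PN\simeq N$. Both are pro-excisive functors on spaces over $N$, since $Y\mapsto Y_0$ and the forgetful functor preserve pushouts. The comparison is an equivalence if $Y_0$ is simply connected, because then so is $Y$. Hence it is always an equivalence. Take $Y$ to be a point.
\end{proof}

\begin{applem}\label{lem-sets}
For every set $I$, the map $I\to PI$ is an equivalence.
\end{applem}

\begin{proof}
\emph{A retraction.} The functor $R$ is $1$-excisive. By lemma~\ref{lem-identity}, the Hurewicz map $h\colon\id\to R$ extends to $\varepsilon\colon P\to R$. The functor $Y\mapsto R(Y\times Y)$ is $2$-excisive \cite[3.4]{G2}. It receives two maps from $P$, namely $R(\mathrm{diag})\circ\varepsilon$ and $\varepsilon\otimes\varepsilon$. They agree on the identity functor, so they are homotopic. If $x\in PI$ and $\varepsilon(x)=\sum n_i\,i$, it follows that $n_in_{i'}=0$ for $i\ne i'$. Since $\sum n_i=1$, we have $\varepsilon(x)\in I$. So $\varepsilon$ is a natural retraction $PI\to I$.

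\emph{Two points.} Let $S^0=\{0,1\}$, based at $0$. Suppose that $e\in PS^0$ has $\varepsilon(e)=1$. We show that $e$ is in the component of $1$. The multiplicative monoid $S^0$ acts on every based space $Y$, with $0$ acting as the constant map. Since $P$ preserves products, multiplication by $e$ is a natural map $\mu\colon PY\to PY$. The composite
\[ Y\lra PY\xrightarrow{\ \mu\ }PY\xrightarrow{\ \varepsilon\ }RY \]
is natural in the based space $Y$. By the Yoneda lemma it is determined by its value on $1\in S^0$, which is $\varepsilon(e)=1$. So it is homotopic to $h$. For simply connected $Y$ we can view $\mu$ as a self-map of $Y$, and then $h\mu\simeq h$. As $h$ is split injective on homology, $\mu$ induces the identity on $H_*(Y)$ and is an equivalence. By lemma~\ref{lem-identity}, $\mu$ is an equivalence for all based $Y$, in particular for $S^0$. In $\pi_0PS^0$ we have $e\cdot e=e=e\cdot1$, because these identities hold in $S^0$. Hence $e=1$ in $\pi_0PS^0$.

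\emph{Components.} Let $x\in\pi_0PI$ and $i=\varepsilon(x)$. Let $\chi\colon I\to S^0$ be the characteristic function of $i$. By the previous step, $\chi(x)=1$. Define $m\colon S^0\times I\to I$ by $m(0,t)=t$ and $m(1,t)=i$. Then $m(\chi(t),t)=t$ for all $t$. Applying $\pi_0P$ gives $x=m(\chi(x),x)=m(1,x)=i$. So $\pi_0PI=I$.

\emph{Higher homotopy groups.} Fix $i\in I$. Define $\nu\colon I\times I\to I$ by $\nu(t,t)=t$, and $\nu(t,t')=i$ for $t\ne t'$. For $n\ge1$ it induces a homomorphism $\pi\times\pi\to\pi$, where $\pi=\pi_n(PI,i)$. This homomorphism is trivial on both factors and is the identity on the diagonal. So $\pi$ is trivial.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop-taylor}]
By lemma~\ref{lem-identity} there is a map $\alpha\colon\ZZ_\infty\to P$ under the identity. It is an equivalence on simply connected spaces. Consider the natural square
\[
\xymatrix{
\ZZ_\infty Y\ar[r]\ar[d]_-\alpha&\Tot\,\ZZ_\infty(R^{\bullet+1}Y)\ar[d]^-\alpha\\
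PY\ar[r]&\Tot\,P(R^{\bullet+1}Y).
}
\]
The top arrow is an equivalence, because each coaugmented cosimplicial space $R^{m+1}Y\to R^{m+1}R^{\bullet+1}Y$ has extra codegeneracies. Each $R^{n+1}Y$ is empty or isomorphic to a simplicial abelian group. So it is equivalent to $I\times\Omega N$, with $I$ a set and $N$ simply connected. Such a space is unchanged by $\ZZ_\infty$, and it is unchanged by $P$ according to lemmas~\ref{lem-prod} and~\ref{lem-sets}. Thus the right-hand arrow is an equivalence too.

It follows that $\alpha$ has a natural left inverse $\beta$. Then $\alpha\beta\alpha\simeq\alpha$. By lemma~\ref{lem-identity}, applied to $\varphi=\alpha$ and $G=P$, this implies $\alpha\beta\simeq\id$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Andrade} R.~Andrade, \emph{From manifolds to invariants of $E_n$-algebras}, Ph.D. thesis, MIT, 2010.
\bibitem{AK} G.~Arone and M.~Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, in: Stable and unstable homotopy, Fields Inst. Commun. 19, Amer. Math. Soc., 1998.
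\bibitem{Boa} P.~Boavida de Brito, \emph{Segal objects and the Grothendieck construction}, Contemp. Math. 708 (2018), 19--44.
\bibitem{BW} P.~Boavida de Brito and M.~S.~Weiss, \emph{Spaces of smooth embeddings and configuration categories}, J. Topol. 11 (2018), 65--143.
\bibitem{BC} O.~Bogopolski and S.~M.~Corson, \emph{Abstract homomorphisms from some topological groups to acylindrically hyperbolic groups}, arXiv:1907.10166.
\bibitem{BP} C.~Bonatti and L.~Paris, \emph{Roots in the mapping class groups}, Proc. London Math. Soc. 98 (2009), 471--503.
\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{Dudley} R.~M.~Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961), 587--594.
\bibitem{Links} \emph{Embedding calculus, Goodwillie calculus and link invariants}, preprint, arXiv:2511.04582.
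\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
\bibitem{GRW} S.~Galatius and O.~Randal-Williams, \emph{The Alexander trick for homology spheres}, arXiv:2308.15607.
\bibitem{G2} T.~G.~Goodwillie, \emph{Calculus II: analytic functors}, $K$-Theory 5 (1992), 295--332.
\bibitem{G3} T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.
\bibitem{Gray} B.~I.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966), 241--243.
\bibitem{Grossman} E.~K.~Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. 9 (1974), 160--164.
\bibitem{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.
\bibitem{Kervaire} M.~Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969), 67--72.
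\bibitem{KK} M.~Krannich and A.~Kupers, \emph{Pontryagin--Weiss classes and a rational decomposition of spaces of homeomorphisms}, arXiv:2504.20265.
\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem{Mazur} B.~Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of Math. 73 (1961), 221--228.
\bibitem{MM} C.~A.~McGibbon and J.~M.~M{\o}ller, \emph{On spaces with the same $n$-type for all $n$}, Topology 31 (1992), 177--201.
\bibitem{Miller} D.~A.~Miller, \emph{Popaths and holinks}, J. Homotopy Relat. Struct. 4 (2009), 265--273.
\bibitem{Nervo} M.~Nervo, \emph{An abelian model for the Goodwillie tower of the circle}, arXiv:2609.31269.
\bibitem{Till} S.~Tillmann, \emph{Occupants in simplicial complexes}, arXiv:1711.07107.
\bibitem{TW} S.~Tillmann and M.~S.~Weiss, \emph{Occupants in manifolds}, Contemp. Math. 682 (2017), 237--259.
\bibitem{WHHA} M.~S.~Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.
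\bibitem{W} M.~S.~Weiss, \emph{Configuration categories and homotopy automorphisms}, arXiv:1503.00501.
\end{thebibliography}

\end{document}
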